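\documentclass[twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb{T}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QT}{\overline{Q_{T}}}
\newcommand{\intQ}{\iint_{Q_{T}}}
\newcommand{\intO}{\int_{\T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\begin{document}
\title{Classical and weak solutions to local first-order mean field games: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of S. Mu\~noz on first-order mean field games with local, strictly monotone running and terminal costs. There is a unique classical solution when the running cost tends to $-\infty$ at zero density, and an essentially unique weak solution otherwise. The hypotheses are unchanged. The gradient bound and the density bound both come from one Bochner-type identity, obtained by differentiating the running cost along optimal trajectories. Existence then requires only linear elliptic theory. Weak solutions are handled with a single integration by parts formula.
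\end{abstract}

\noindent\textit{\small MSC: 35Q89, 35B65, 35J66, 35J70.}

\noindent\textit{\small Keywords: mean field games; Bochner identity; maximum principle; conormal derivative problems; method of continuity.}

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the well-posedness of the mean field games system
\begin{equation}\tag{MFG}\label{MFG}
\begin{cases}
-u_{t}+H(x,Du)=f(x,m) & \text{in }Q_{T}=\T\times(0,T),\\
m_{t}-\dv(mH_{p}(x,Du))=0 & \text{in }Q_{T},\\
m(x,0)=m_{0}(x),\quad u(x,T)=g(x,m(x,T)) & \text{in }\T.
\end{cases}
\end{equation}
Here $H$ is uniformly convex with quadratic growth, the costs $f$ and $g$ increase strictly with the density, and $m_{0}$ is positive.

Such systems go back to Lasry and Lions \cite{LL,Lions} and to Huang, Malham\'e, and Caines \cite{HMC}. For terminal costs that do not depend on $m$, weak solutions were constructed by variational methods in \cite{C,CG,CGPT}, and recently by monotone operator methods in \cite{GU}. For strictly increasing $g$, Mu\~noz \cite[Thms. 1.1 and 1.2]{M} obtained the two results below. The hypotheses are listed in Section \ref{sec:setting}. Among them, (SE) means $f(\cdot,0)\equiv-\infty$ and (DE) means $f(\cdot,0)>-\infty$. Weak solutions are defined in Section \ref{sec:weak}.

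\begin{thm}\label{thm:classical}
Suppose that \textup{(M), (H), (F), (G)}, and \textup{(SE)} hold, and let $0<\alpha<1$. Then \eqref{MFG} has exactly one classical solution, and it belongs to $C^{3,\alpha}(\QT)\times C^{2,\alpha}(\QT)$.
\end{thm}

\begin{thm}\label{thm:weak}
Suppose that \textup{(M), (H), (F), (G)}, and \textup{(DE)} hold.
\begin{enumerate}
\item[(i)] The system \eqref{MFG} has a weak solution with $u\in BV(Q_{T})\cap L^{\infty}(Q_{T})$ and $m\in C([0,T];H^{-1}(\T))\cap L^{\infty}(Q_{T})$.
\item[(ii)] Let $(u^{\ep},m^{\ep})\in C^{3,\alpha}(\QT)\times C^{2,\alpha}(\QT)$ solve the system with coupling $f+\ep\log m$, which satisfies \textup{(SE)}. Along a sequence $\ep\to0$, $(u^{\ep},m^{\ep})\to(u,m)$ a.e. in $Q_{T}$, and $(u^{\ep}(T),m^{\ep}(T))\to(u(T),m(T))$ a.e. in $\T$.
\item[(iii)] Every weak solution $(u',m')$ satisfies $m'=m$ a.e. in $Q_{T}$ and $u'=u$ a.e. in $\{m>0\}$. Also, $m'(T)=m(T)$, $u'(T)=u(T)$, and $u'(0)=u(0)$ a.e. in $\T$.
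\end{enumerate}
\end{thm}

The proof in \cite{M} follows a strategy of Lions \cite{Lions}. One eliminates $m$, writes a quasilinear elliptic equation for $u$ in non-divergence form, and applies Bernstein's method to it. Its coefficients must be differentiated in all their variables, and several of the resulting terms are too large to estimate until they have been paired and cancelled \cite[Lems. 3.4--3.8]{M}. The later works \cite{M2,MM,P} adapt this scheme to other settings. We also use the maximum principle, but the proof is simplified in three places.

\emph{The estimates.} We never form the non-divergence equation. Let $w=f(x,m)$ and $V=H_{p}(x,Du)$, and let $\cL$ be the linearized operator, written in terms of the derivative along trajectories. Commuting this derivative with the divergence gives, in three lines,
\[
\cL w=\tr((DV)^{2})+H_{pp}Dw\cdot D\log m+\text{two terms due to the $x$-dependence}.
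\]
After this, no cancellation is needed, and each error term is bounded by its size. The outcome is one pointwise statement, Lemma \ref{lem:key}, which gives both the gradient bound for Theorem \ref{thm:classical} and the density bound for Theorem \ref{thm:weak}.

\emph{Existence.} In divergence form, the boundary conditions of \eqref{MFG} are conormal. The linear estimates of De Giorgi--Nash and Schauder therefore suffice. They replace the theory of nonlinear oblique problems \cite{Lie84} and Fiorenza's convergence theorem, both used in \cite{M}. Our homotopy leaves $f$ and $g$ fixed, so the estimates are immediately uniform along it.

\emph{Weak solutions.} One integration by parts formula identifies the traces of the limit and proves all the uniqueness statements. Viscosity solutions are not used.

Several ideas are taken from earlier work. From \cite{Lions,M} we keep the elimination of $m$, the exponential barrier for $u$, and the two functions to which the maximum principle is applied. The use of $u_{t}$ to bound $m$ from below at a maximum point, and the approximation by $\ep\log m$, are also those of \cite{M}. The closest antecedent of our identity is due to Cardaliaguet, Mu\~noz, and Porretta \cite[Sec. 3.1]{CMP}, who compute the equation for $f(m)$ when $d=1$, $H=p^{2}/2$, and $f=f(m)$. The commutator behind the identity is familiar from displacement convexity \cite{GS,P}. The divergence form of the equation appears in \cite{P}, and tangential differentiation of conormal problems is classical \cite[Ch. 10]{LU}. Our integration by parts formula is a version of the duality inequalities of \cite{CG,CGPT}.

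Section \ref{sec:setting} contains the setting and the linear theory that we quote. The a priori estimates are in Section \ref{sec:apriori}. Theorems \ref{thm:classical} and \ref{thm:weak} are proved in Sections \ref{sec:classical} and \ref{sec:weak}. No result of \cite{M} is used.

\subsection*{Notation}

The symbols $D$ and $\dv$ act in $x$, while $\nabla=(D,\partial_{t})$ and $\Dv$ act in $(x,t)$. The outer normal to $\partial Q_{T}=\T\times\{0,T\}$ is $\nu$. Subscripts on the data denote partial derivatives in their own arguments, with $H_{px}=(H_{p_{i}x_{j}})_{ij}$. When the arguments are omitted, they are $(x,Du)$ or $(x,m)$, and differential operators then act on the composition. We put
\[
\chi(x,m)=mf_{m}(x,m),\qquad\ell(x,p)=H_{p}(x,p)\cdot p-H(x,p),
\]
and, for a given solution,
\[
w=f(x,m),\qquad V=H_{p}(x,Du),\qquad Y=-\partial_{t}+V\cdot D.
\]
Thus $-Y$ is the derivative along optimal trajectories. The positive constants $c$ and $C$ depend only on the data, unless stated otherwise, and may change from line to line.

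\section{Assumptions and general setting}\label{sec:setting}

\subsection{The MFG system as a conormal problem}

Suppose that $f(x,\cdot)$ maps $(0,\infty)$ onto $\R$, and that $g(x,\cdot)$ maps $(0,\infty)$ onto an open interval $I$ independent of $x$. This will be the case under (SE). Denote the inverses by $f^{-1}(x,\cdot)$ and $g^{-1}(x,\cdot)$. For $q=(p,s)\in\R^{d+1}$ and $y\in I$, let
\[
a(x,q)=f^{-1}(x,H(x,p)-s)\,(H_{p}(x,p),-1),\qquad b(x,T,y)=-g^{-1}(x,y),
\]
and let $b(x,0,\cdot)\equiv m_{0}(x)$. The first equation of \eqref{MFG} determines $m$ from $u$ and gives $a(x,\nabla u)=m(V,-1)$. The system is therefore equivalent to
\begin{equation}\tag{Q}\label{Q}
\Dv a(x,\nabla u)=0\ \text{ in }Q_{T},\qquad a(x,\nabla u)\cdot\nu=b(x,t,u)\ \text{ on }\partial Q_{T}.
\end{equation}
This problem is elliptic, because
\[
A:=a_{q}(x,\nabla u)=\frac{m}{\chi}\,(V,-1)\otimes(V,-1)+m\begin{pmatrix}H_{pp}&0\\0&0\end{pmatrix}
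\]
is positive definite. By the continuity equation, $\Dv(\xi m(V,-1))=mY\xi$ for every function $\xi$. Hence the linearized operator takes the form
\begin{equation}\label{L}
\cL\varphi:=\frac{1}{m}\Dv(A\nabla\varphi)=Y\Big(\frac{Y\varphi}{\chi}\Big)+\dv(H_{pp}D\varphi)+H_{pp}D\varphi\cdot D\log m.
\end{equation}
Since $a$ does not depend on $t$, differentiating \eqref{Q} gives $\cL u_{t}=0$.

\subsection{Assumptions}

These are the hypotheses of \cite{M}. The constants $C_{0}>0$ and $0\le\tau<1$ are fixed.
\begin{enumerate}
\item[(M)] $m_{0}\in C^{4}(\T)$ is a strictly positive probability density.
\item[(H)] $H$, $H_{p}$, and $H_{pp}$ are of class $C^{4}$, and
\begin{gather*}
C_{0}^{-1}\mathrm{Id}\le H_{pp}\le C_{0}\mathrm{Id},\qquad H_{p}\cdot p\ge2H-C_{0},\qquad|H_{ppp}|\le C_{0}(1+|p|)^{-1},\\
|H_{xxp}|\le C_{0}(1+|p|)^{\tau},\qquad|H_{xpp}|\le C_{0}(1+|p|)^{\tau-1}.
\end{gather*}
\item[(F)] $f:\T\times[0,\infty)\to[-\infty,\infty)$ is continuous. For $m>0$ it is of class $C^{4}$, with $f_{m}>0$ and
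\begin{gather*}
\liminf_{m\to\infty}\min_{x}\chi(x,m)>0,\qquad|mf_{mm}|\le C_{0}f_{m},\qquad|mf_{xm}|\le C_{0}|f_{x}|,\\
|f_{x}|,\,|f_{xx}|\le C_{0}\big(1+|f|^{\tau/2}+\chi^{(1+\tau)/2}\big).
\end{gather*}
\item[(G)] $g:\T\times[0,\infty)\to[-\infty,\infty)$ is continuous. For $m>0$ it is of class $C^{4}$, with $g_{m}>0$. For every $x$, $g(x,0)=\inf g$ and $\lim_{m\to\infty}g(x,m)=\sup g$.
\item[(SE)] $f(\cdot,0)\equiv-\infty$.
\item[(DE)] $f(\cdot,0)>-\infty$ and $g(\cdot,0)>-\infty$.
\end{enumerate}
We will not need $\int m_{0}=1$ or $H_{p}\cdot p\ge2H-C_{0}$. By (G), the interval $I$ is $(\inf g,\sup g)$.

Increasing $\tau$ only changes $C_{0}$, so we take $\tau>0$. Integrating (H) from $p=0$ gives
\begin{equation}\label{Hb}
\begin{gathered}
c|p|^{2}-C\le H,\ \ell\le C(1+|p|)^{2},\qquad|H_{p}|\le C(1+|p|),\\
|H_{px}|\le C(1+|p|)^{\tau},\qquad|H_{x}|+|H_{xx}|\le C(1+|p|)^{1+\tau},
\end{gathered}
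\end{equation}
where the first two inequalities hold for both $H$ and $\ell$. From (F) we have $|\chi_{m}|\le Cf_{m}$. Integrating this from $m=1$, we obtain the second of the bounds
\begin{equation}\label{fb}
|m\chi_{m}|\le C\chi,\qquad\chi\le C(1+|f|),\qquad|f_{x}|+|f_{xx}|+|\chi_{x}|\le C\big(1+|f|^{\tau/2}+\chi^{(1+\tau)/2}\big).
\end{equation}
Moreover, for each $\kappa>0$,
\begin{equation}\label{flow}
\chi\ge c_{\kappa}\quad\text{and}\quad f\ge c_{\kappa}\log m-C_{\kappa}\qquad\text{whenever }m\ge\kappa.
\end{equation}

Under (DE), set $f^{\ep}=f+\ep\log m$ for $0<\ep\le1$. This replaces $\chi$ by $\chi+\ep$ and leaves the $x$-derivatives unchanged. Also $|f|\le|f^{\ep}|+C$, as one sees by treating $m\le1$ and $m\ge1$ separately. So $f^{\ep}$ satisfies (F) and (SE), and \eqref{fb} and \eqref{flow} hold for it with constants independent of $\ep$.

\subsection{Preliminary results}

Apart from the maximum principle, we use only the following standard facts about linear elliptic equations.

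\begin{thm}\label{thm:linear}
Let $0<\beta\le\alpha<1$, and let $A,F,\varphi\in C^{2,\alpha}(\QT)$, where $A$ is symmetric and $\Lambda^{-1}\mathrm{Id}\le A\le\Lambda\,\mathrm{Id}$. Suppose that
\[
\Dv(A\nabla\varphi+F)=0\ \text{ in }Q_{T},\qquad(A\nabla\varphi+F)\cdot\nu=h\ \text{ on }\partial Q_{T}.
\]
\begin{enumerate}
\item[(a)] There are $\gamma\in(0,1)$ and $C$, depending only on $d,T,\Lambda,\beta$, such that
\[
\|\varphi\|_{C^{0,\gamma}(\QT)}\le C(\|\varphi\|_{\infty}+\|F\|_{\infty}+\|h\|_{\infty}).
\]
If $F=0$, then also $\|\varphi\|_{C^{0,\gamma}(\QT)}\le C\|\varphi\|_{C^{0,\beta}(\partial Q_{T})}$.
\item[(b)] For $k=0,1$, with $C$ depending in addition on $\|A\|_{C^{k,\beta}(\QT)}$,
\[
\|\varphi\|_{C^{k+1,\beta}(\QT)}\le C(\|\varphi\|_{\infty}+\|F\|_{C^{k,\beta}(\QT)}+\|h\|_{C^{k,\beta}(\partial Q_{T})}).
\]
\item[(c)] If $0\le\lambda\in C^{2,\alpha}(\partial Q_{T})$ and $\lambda\not\equiv0$, then $\psi\mapsto(\Dv(A\nabla\psi),\,A\nabla\psi\cdot\nu+\lambda\psi)$ is an isomorphism from $C^{3,\alpha}(\QT)$ onto $C^{1,\alpha}(\QT)\times C^{2,\alpha}(\partial Q_{T})$.
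\end{enumerate}
\end{thm}

Part (a) is the De Giorgi--Nash estimate \cite[Thms. 8.24 and 8.29]{GT}. For its conormal version, near each boundary component subtract from $F$ the divergence-free field $h\nu$, extended to be constant in $t$, and reflect $\varphi$ evenly. Part (b) is Schauder's estimate; see \cite[Sec. 9]{ADN} or \cite[Ch. 5]{Lie13} for $k=0$, and \cite[Thm. 6.30]{GT} for $k=1$. Part (c) follows from the Lax--Milgram theorem and Schauder regularity.

\section{A priori estimates}\label{sec:apriori}

In this section $(u,m)\in C^{3}(\QT)\times C^{2}(\QT)$ is a solution of \eqref{MFG} with $m>0$. We cover two cases at once. Either (SE) holds, or (DE) holds and the coupling is $f^{\ep}$, which we still call $f$. The constants are independent of $\ep$. They depend on $H$ only through the constants in (H) and \eqref{Hb}, and on $m_{0}$ only through $\min m_{0}$ and $\|m_{0}\|_{C^{1}}$.

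The two equations of \eqref{MFG}, and the $x$-derivative of the first one, read
\begin{equation}\label{Y1}
Yu=w+\ell,\qquad Y\log m=-\dv V,\qquad Y(Du)=Dw-H_{x}.
\end{equation}
Let $G(x,p)=H_{px}H_{p}-H_{pp}H_{x}$. The chain rule gives
\begin{gather}
Y[\phi(x,m)]=\phi_{x}\cdot V-m\phi_{m}\dv V\qquad\text{for every }\phi\in C^{1},\label{Y2}\\
YV=H_{pp}Dw+G,\qquad YH=V\cdot Dw,\qquad Y^{2}u=Yw+Du\cdot YV-H_{x}\cdot V,\label{Y3}\\
DV=H_{pp}D^{2}u+H_{px},\qquad\chi D\log m=Dw-f_{x}.\label{Y4}
\end{gather}
In particular, $Yw=f_{x}\cdot V-\chi\dv V$.

\subsection{Estimates for the solution and the terminal density}

\begin{lem}\label{lem:u}
We have $|u|\le C$ and $m(T)\le C$. Under \textup{(SE)}, $m(T)\ge c$. Under \textup{(DE)}, $u\ge\inf g-C(T-t)$.
\end{lem}

\begin{proof}
Let $u+e^{kt}$, with $k\ge1$, attain its maximum at $(x^{+},t^{+})$. At this point $Du=0$ and $D^{2}u\le0$. By \eqref{Y2}--\eqref{Y4}, \eqref{Hb}, and \eqref{fb},
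\[
Y^{2}u=-\chi\tr(H_{pp}D^{2}u)-\chi\tr H_{px}+(f_{x}-H_{x})\cdot V\ge-C(1+|w|).
\]
If $0<t^{+}<T$, then $w=H(x^{+},0)+ke^{kt^{+}}$, and so
\[
0\ge Y^{2}(u+e^{kt})\ge k^{2}e^{kt^{+}}-C(1+ke^{kt^{+}}).
\]
If $t^{+}=0$, then $u_{t}\le-k$, and so $f(x^{+},m_{0}(x^{+}))\ge k+H(x^{+},0)$. Fix $k$ so large that both inequalities fail. Then $t^{+}=T$ and $u_{t}(x^{+},T)\ge-ke^{kT}$, whence $w(x^{+},T)\le C$.

The same argument at a minimum of $u-e^{kt}$ gives a point $x^{-}$ with $w(x^{-},T)\ge-C$. Together,
\[
g(x^{-},m(x^{-},T))-C(T-t)\le u(x,t)\le g(x^{+},m(x^{+},T))+C(T-t)\qquad\text{in }\QT.
\]
By \eqref{flow}, $m(x^{+},T)\le C$. Thus $u(T)\le y^{+}:=\max_{x}g(x,C)$. Since $y^{+}\in I$, it follows that $m(T)\le\max_{x}g^{-1}(x,y^{+})$. Under (SE), the bound $w(x^{-},T)\ge-C$ gives $m(x^{-},T)\ge c$, and $u$ and $m(T)$ are bounded below in the same way. Under (DE), we use $g\ge\inf g>-\infty$.
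\end{proof}

\subsection{Estimates for the density and the space-time gradient}

We begin with the identity on which the proof rests.

\begin{lem}\label{lem:bochner}
The running cost satisfies
\begin{equation}\label{bochner}
\cL w=\tr((DV)^{2})+H_{pp}Dw\cdot D\log m-\dv G+Y\Big(\frac{f_{x}\cdot V}{\chi}\Big).
\end{equation}
\end{lem}

\begin{proof}
Since $\partial_{i}(YV^{i})=Y\partial_{i}V^{i}+\sum_{j}\partial_{i}V^{j}\partial_{j}V^{i}$, \eqref{Y3} yields
\[
-Y\dv V=\tr((DV)^{2})-\dv(H_{pp}Dw)-\dv G.
\]
Now insert $Yw/\chi=-\dv V+f_{x}\cdot V/\chi$ in \eqref{L}.
\end{proof}

Next, define
\[
z=u+(\|u\|_{\infty}+1)\Big(\frac{2t}{T}-1\Big),
\]
so that $|z|\le C$, $z(\cdot,0)\le-1$, and $z(\cdot,T)\ge1$. By \eqref{Y1} and \eqref{Hb},
\begin{equation}\label{Yz}
w+c|Du|^{2}-C\le Yz\le w+C(1+|Du|^{2}).
\end{equation}

\begin{lem}\label{lem:key}
For each $\kappa>0$ there are $\delta\in(0,1]$ and $C$, depending on $\kappa$ and the data, with the following property. At every point of $Q_{T}$ where $m\ge\kappa$ and $\cL(w+\frac{\delta}{2}z^{2})\le0$, we have $|Du|^{2}+|w|\le C$.
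\end{lem}

\begin{proof}
We work at a point where $m\ge\kappa$, and allow the constants to depend on $\kappa$ but not on $\delta$. All terms will be measured by
\[
P=(1+|Du|^{2}+|w|)^{1/2},\qquad R=\sqrt{\chi}\,|D^{2}u|+|Dw|+P^{1+\tau}.
\]
By \eqref{fb} and \eqref{flow}, $w\ge-C$ and
\begin{equation}\label{s1}
c\le\sqrt{\chi}\le CP,\qquad|f_{x}|+|f_{xx}|+|\chi_{x}|\le C\sqrt{\chi}\,P^{\tau}\le CP^{1+\tau}.
\end{equation}
By (H) and \eqref{Hb},
\begin{equation}\label{s2}
|V|\le CP,\qquad|H_{px}|+|G_{p}|\le CP^{\tau},\qquad|H_{x}|+|G|+|G_{x}|\le CP^{1+\tau}.
\end{equation}
Substitute these bounds in \eqref{Y3} and \eqref{Y4}, and then in \eqref{Y2} with $\phi=f,\chi,f_{x}$. Recalling that $mf_{xm}=\chi_{x}$ and $|m\chi_{m}|\le C\chi$, we get
\begin{equation}\label{s3}
\begin{gathered}
\sqrt{\chi}\,|DV|+|YV|+\chi|D\log m|\le CR,\\
|Yw|+|Y\chi|\le C\sqrt{\chi}\,R,\qquad|Yf_{x}|\le C(P^{2+\tau}+P^{\tau}R).
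\end{gathered}
\end{equation}

\textbf{Step 1: the running cost.} Multiply \eqref{bochner} by $\chi$. Since $D^{2}u$ is symmetric,
\[
\tr((H_{pp}D^{2}u)^{2})=|H_{pp}^{1/2}D^{2}u\,H_{pp}^{1/2}|^{2}\ge C_{0}^{-2}|D^{2}u|^{2}.
\]
So, by \eqref{Y4}, the first two terms contribute at least
\[
C_{0}^{-2}\chi|D^{2}u|^{2}+C_{0}^{-1}|Dw|^{2}-CP^{1+\tau}R\ge cR^{2}-CP^{1+\tau}R.
\]
By \eqref{s1}--\eqref{s3}, the other two are at most, in absolute value,
\[
C\chi\big(|G_{x}|+|G_{p}||D^{2}u|\big)+|V||Yf_{x}|+|f_{x}||YV|+|f_{x}||V|\frac{|Y\chi|}{\chi}\le C(P^{3+\tau}+P^{1+\tau}R).
\]
As $2+2\tau\le3+\tau$, Young's inequality gives
\begin{equation}\label{Lw}
\chi\cL w\ge cR^{2}-CP^{3+\tau}.
\end{equation}

\textbf{Step 2: the weight.} By \eqref{L},
\[
\chi\cL z=Y^{2}u-\frac{Y\chi}{\chi}\,Yz+\chi\dv(H_{pp}Du)+H_{pp}Du\cdot\chi D\log m.
\]
The first and last terms are bounded by $CPR$, in view of \eqref{Y3} and \eqref{s3}. So is the third, because $|\dv(H_{pp}Du)|\le C(|D^{2}u|+P^{\tau})$ by (H). The second is bounded by $CP^{2}R$, since $|Yz|\le CP^{2}$ and $|Y\chi|/\chi\le CR$. Finally, \eqref{Yz} and $w\ge-C$ give $Yz\ge cP^{2}-C$. Therefore
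\begin{equation}\label{Lz}
\chi\cL\big(\tfrac12z^{2}\big)=(Yz)^{2}+\chi H_{pp}Du\cdot Du+z\chi\cL z\ge cP^{4}-CP^{2}R-C.
\end{equation}

\textbf{Step 3: conclusion.} By \eqref{Lw}, \eqref{Lz}, and Young's inequality, for $0<\delta\le1$,
\[
\chi\cL\big(w+\tfrac{\delta}{2}z^{2}\big)\ge cR^{2}-C\delta P^{2}R+c\delta P^{4}-CP^{3+\tau}\ge(c\delta-C\delta^{2})P^{4}-CP^{3+\tau}.
\]
Fix $\delta$ with $c\delta-C\delta^{2}>0$. Since $\tau<1$, the left side can be non-positive only if $P$ is bounded.
\end{proof}

Both of the remaining estimates follow from this lemma.

\begin{thm}\label{thm:apriori}
We have $w\le C$ and $m\le C$ in $\QT$. Under \textup{(SE)}, we also have $|\nabla u|\le C$.
\end{thm}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:key} with $\kappa=1$, and consider a maximum point of $w+\frac{\delta}{2}z^{2}$. If it lies on $\partial Q_{T}$, or if $m\le1$ there, then $w\le C$ at that point by Lemma \ref{lem:u}. Otherwise Lemma \ref{lem:key} gives the same bound. Hence $w\le C$ everywhere, and $m\le C$ by \eqref{flow}.

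Now assume (SE). By Lemma \ref{lem:u}, $c\le m\le C$ and $|w|\le C$ on $\partial Q_{T}$. For $\delta\in(0,1]$, let $(x_{0},t_{0})$ be a maximum point of
\[
v=w+u_{t}+\tfrac{\delta}{2}z^{2}=H(x,Du)+\tfrac{\delta}{2}z^{2}.
\]
Since $\cL u_{t}=0$, the function $u_{t}$ attains its maximum at some $(x_{1},t_{1})\in\partial Q_{T}$. From $v(x_{0},t_{0})\ge v(x_{1},t_{1})$ we deduce
\[
w(x_{0},t_{0})\ge w(x_{1},t_{1})-\tfrac12\|z\|_{\infty}^{2}\ge-C.
\]
By (SE), $m(x_{0},t_{0})\ge\kappa$ for some $\kappa>0$ that depends on the data but not on $\delta$. We choose the $\delta$ of Lemma \ref{lem:key} for this $\kappa$, and show that $|Du(x_{0},t_{0})|\le C$.

\textbf{Case 1: $0<t_{0}<T$.} Here $\cL(w+\frac{\delta}{2}z^{2})=\cL v\le0$, and Lemma \ref{lem:key} applies.

\textbf{Case 2: $t_{0}\in\{0,T\}$.} Here $Dv=0$. By \eqref{Y3},
\[
-v_{t}=Yv=V\cdot Dw+\delta zYz.
\]
We may assume that $Yz\ge0$, since otherwise \eqref{Yz} bounds $Du$.

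If $t_{0}=0$, then $v_{t}\le0$, $z\le-1$, and $Dw=D(f(x,m_{0}))$ is bounded. So $\delta Yz\le V\cdot Dw\le C|V|$.

If $t_{0}=T$, then $v_{t}\ge0$ and $z\ge1$, and the terminal condition gives
\[
Dw=f_{x}+\frac{f_{m}}{g_{m}}(Du-g_{x}).
\]
Since $0<f_{m}/g_{m}\le C$ and $V\cdot Du=H+\ell\ge-C$, we get $\delta Yz\le-V\cdot Dw\le C(1+|V|)$.

At either endpoint, \eqref{Yz} yields $c|Du|^{2}\le C(1+|Du|)$, which bounds $Du(x_{0},t_{0})$.

It follows that $v\le C$, and so $|Du|\le C$ in $\QT$. Then $u_{t}=H-w$ is bounded on $\partial Q_{T}$, and hence in $\QT$ by the maximum principle.
\end{proof}

\section{Classical solutions}\label{sec:classical}

We first record the Lasry--Lions inequality \cite{LL}. Let $(u,m)$ and $(u',m')$ be classical solutions with the same $H$ and $m_{0}$, but possibly different couplings. By uniform convexity,
\[
Y(u'-u)\le w'-w-\tfrac{1}{2C_{0}}|Du-Du'|^{2}.
\]
We integrate this against $m$, using $\frac{d}{dt}\intO m\varphi=-\intO mY\varphi$, and add the symmetric inequality. The result is
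\begin{equation}\label{LL}
\intQ\Big(\frac{m+m'}{2C_{0}}|Du-Du'|^{2}+(w-w')(m-m')\Big)+\intO(u-u')(m-m')\Big|_{t=T}\le0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Under (SE), a classical solution has $m>0$. For two solutions, every term of \eqref{LL} is non-negative, so $m=m'$ and $Du=Du'$. Then $u_{t}=u'_{t}$ and $u(T)=u'(T)$, which proves uniqueness.

For existence, fix $y_{0}\in I$, let $\bar m(x)=g^{-1}(x,y_{0})$, and for $\theta\in[0,1]$ set
\[
H^{\theta}=\theta H+(1-\theta)\big(\tfrac12|p|^{2}+f(x,\bar m(x))\big),\qquad m_{0}^{\theta}=\theta m_{0}+(1-\theta)\bar m.
\]
Let $\Theta$ be the set of $\theta$ for which \eqref{Q}, with data $(H^{\theta},f,g,m_{0}^{\theta})$, has a solution in $C^{3,\alpha}(\QT)$. We have $0\in\Theta$, with $(u,m)=(y_{0},\bar m)$. We show that $\Theta$ is open and closed in $[0,1]$.

\textbf{Openness.} Let $a^{\theta}$ and $b^{\theta}$ be the coefficients of \eqref{Q} for these data. They are of class $C^{4}$ in all variables, including $\theta$. Hence
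\[
(u,\theta)\mapsto\big(\Dv a^{\theta}(x,\nabla u),\ a^{\theta}(x,\nabla u)\cdot\nu-b^{\theta}(x,t,u)\big)
\]
is a $C^{1}$ map from $\{u\in C^{3,\alpha}(\QT):u(\T,T)\subset I\}\times[0,1]$ to $C^{1,\alpha}(\QT)\times C^{2,\alpha}(\partial Q_{T})$. Its derivative in $u$ is the operator of Theorem \ref{thm:linear}(c), with $\lambda=0$ at $t=0$ and $\lambda=1/g_{m}$ at $t=T$. The implicit function theorem applies.

\textbf{Closedness.} Let $u\in C^{3,\alpha}(\QT)$ be a solution for some $\theta$. The bounds on $H$ and $m_{0}$ used in Section \ref{sec:apriori} hold uniformly in $\theta$. So Lemma \ref{lem:u} and Theorem \ref{thm:apriori} bound $\|u\|_{C^{1}}$ and confine $u(T)$ to a compact subset of $I$, independently of $\theta$. In particular, $A$ is bounded and uniformly elliptic. We drop the superscript $\theta$.

Each $\varphi=u_{x_{i}}$ solves the linear problem of Theorem \ref{thm:linear}, with the bounded data
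\[
F=a_{x_{i}}(x,\nabla u),\qquad h=b_{x_{i}}(x,t,u)+b_{y}(x,t,u)u_{x_{i}}.
\]
By part (a), $Du$ is bounded in a H\"older space. On $\partial Q_{T}$ we have $u_{t}=H(x,Du)-f(x,m)$, with $m=m_{0}$ or $m=g^{-1}(x,u)$. So $u_{t}$ is bounded in a H\"older space on $\partial Q_{T}$. Since $\Dv(A\nabla u_{t})=0$, the second estimate of (a) extends this bound to $\QT$. Thus $\|u\|_{C^{1,\gamma}}\le C$ for some fixed $\gamma\in(0,\alpha]$.

Suppose now that $u$ is bounded in $C^{k+1,\beta}$, with $k\in\{0,1\}$. Then $A$, $F$, and $h$ are bounded in $C^{k,\beta}$, and (b) bounds $Du$ in $C^{k+1,\beta}$. The coefficient of $u_{tt}$ in \eqref{Q} is $1/f_{m}\ge c$, so the equation bounds $u_{tt}$ in $C^{k,\beta}$. Hence $u$ is bounded in $C^{k+2,\beta}$. Taking $(k,\beta)=(0,\gamma)$, $(0,\alpha)$, and $(1,\alpha)$ in turn gives $\|u\|_{C^{3,\alpha}}\le C$. By the Arzel\`a--Ascoli theorem, $\Theta$ is closed.

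Therefore $1\in\Theta$. The corresponding density $m=f^{-1}(x,H-u_{t})$ belongs to $C^{2,\alpha}(\QT)$.
\end{proof}

\section{Weak solutions}\label{sec:weak}

We now assume (DE). Let $X$ be the space of $\zeta\in BV(Q_{T})\cap L^{\infty}(Q_{T})$ with $D\zeta\in L^{2}(Q_{T})$, and write $\zeta(0)$ and $\zeta(T)$ for the traces of $\zeta$ \cite[Thm. 3.87]{AFP}. The notion of solution is that of \cite[Def. 5.1]{M}.

\begin{defn}\label{def}
A pair $(u,m)$ is a weak solution of \eqref{MFG} if:
\begin{enumerate}
\item[(i)] $u\in X$, $0\le m\in L^{\infty}(Q_{T})\cap C([0,T];H^{-1}(\T))$, and $m(T)\in L^{\infty}(\T)$;
\item[(ii)] $\mu:=u_{t}-H(x,Du)+f(x,m)\ge0$ as a distribution in $Q_{T}$, and $u(T)=g(\cdot,m(T))$;
\item[(iii)] $m_{t}=\dv(mV)$ as distributions, and $m(0)=m_{0}$;
\item[(iv)] $\displaystyle\intQ m\big(\ell(x,Du)+f(x,m)\big)=\intO\big(m_{0}u(0)-m(T)g(x,m(T))\big)$.
\end{enumerate}
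\end{defn}

Note that $\mu$ is a finite measure on $Q_{T}$. For $r>0$, let $m_{r}$ be the convolution of $m$, in $x$ only, with a standard non-negative mollifier of radius $r$.

\begin{lem}\label{lem:ibp}
Suppose that $(u,m)$ satisfies \textup{(i)} and \textup{(iii)} of Definition \ref{def}. For all $\zeta\in X$ and $\eta\in C^{1}([0,T])$,
\begin{equation}\label{ibp}
\lim_{r\to0}\intQ\eta m_{r}\,d\zeta_{t}=\Big[\eta\intO m\zeta\Big]_{t=0}^{t=T}+\intQ m\big(\eta V\cdot D\zeta-\eta'\zeta\big).
\end{equation}
\end{lem}

\begin{proof}
The function $m_{r}$ is continuous on $\QT$, and $\partial_{t}m_{r}=\dv(mV)_{r}\in L^{2}(Q_{T})$. After a further mollification in $t$, the Gauss--Green formula for $\zeta$ therefore gives
\[
\intQ\eta m_{r}\,d\zeta_{t}=\Big[\eta\intO m_{r}\zeta\Big]_{t=0}^{t=T}+\intQ\big(\eta(mV)_{r}\cdot D\zeta-\eta'm_{r}\zeta\big).
\]
As $r\to0$, $(mV)_{r}\to mV$ in $L^{2}$. Also $m_{r}\to m$ boundedly and a.e., both in $Q_{T}$ and at $t=0,T$.
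\end{proof}

Let $(u',m')$ be a second pair, satisfying (i) and $\mu'\ge0$. Taking $\zeta=u'$ and $\eta=1$ in \eqref{ibp}, we obtain
\begin{equation}\label{pair}
\begin{aligned}
0\le\langle m,\mu'\rangle:=\lim_{r\to0}\intQ m_{r}\,d\mu'={}&\intO\big(m(T)u'(T)-m_{0}u'(0)\big)\\
&+\intQ m\big(V\cdot Du'-H(x,Du')+f(x,m')\big).
\end{aligned}
\end{equation}
When $u(T)=g(\cdot,m(T))$, condition (iv) says exactly that $\langle m,\mu\rangle=0$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $(u^{\ep},m^{\ep})$ be the solution given by Theorem \ref{thm:classical} for the coupling $f^{\ep}$. We use the superscript $\ep$ for the associated quantities $w$, $V$, and $\ell$.

\textbf{Step 1: compactness.} By Lemma \ref{lem:u} and Theorem \ref{thm:apriori},
\begin{equation}\label{unif}
|u^{\ep}|+m^{\ep}\le C,\qquad u^{\ep}\ge\inf g-C(T-t),\qquad u^{\ep}_{t}=H(x,Du^{\ep})-w^{\ep}\ge c|Du^{\ep}|^{2}-C.
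\end{equation}
Integrating the last inequality bounds $Du^{\ep}$ in $L^{2}$ and $u^{\ep}_{t}$ in $L^{1}$. So, along a sequence, $u^{\ep}\to u\in X$ a.e., $Du^{\ep}\rightharpoonup Du$ in $L^{2}$, and $u^{\ep}(0)$ converges weakly-$*$ in $L^{\infty}(\T)$ to some $u_{0}$.

Since the densities are bounded, $(\ep\log m^{\ep}-\ep'\log m^{\ep'})(m^{\ep}-m^{\ep'})\ge-C(\ep+\ep')$. Thus, by \eqref{LL}, each of the three non-negative quantities
\begin{gather*}
\intQ m^{\ep}|Du^{\ep}-Du^{\ep'}|^{2},\qquad\intQ\big(f(x,m^{\ep})-f(x,m^{\ep'})\big)(m^{\ep}-m^{\ep'}),\\
\intO\big(g(x,m^{\ep})-g(x,m^{\ep'})\big)(m^{\ep}-m^{\ep'})\Big|_{t=T}
\end{gather*}
is at most $C(\ep+\ep')$. As $f$ and $g$ are continuous and strictly increasing, $m^{\ep}$ and $m^{\ep}(T)$ are Cauchy in measure. Along a subsequence, they converge boundedly and a.e. to limits $m$ and $m_{T}$.

Letting $\ep'\to0$ in the first quantity, weak lower semicontinuity gives $\intQ m^{\ep}|Du^{\ep}-Du|^{2}\le C\ep$. Because $|H_{pp}|\le C$ and $|\ell_{p}|\le C|p|$, it follows that
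\[
m^{\ep}V^{\ep}\to mV\ \text{ in }L^{2}(Q_{T}),\qquad m^{\ep}\ell^{\ep}\to m\ell(x,Du)\ \text{ in }L^{1}(Q_{T}).
\]
Hence $m^{\ep}(t)=m_{0}+\int_{0}^{t}\dv(m^{\ep}V^{\ep})$ converges in $C([0,T];H^{-1}(\T))$. This gives $m(T)=m_{T}$, and conditions (i) and (iii) of Definition \ref{def}. Also $u^{\ep}(T)\to u_{T}:=g(\cdot,m(T))$ a.e. Finally, $w^{\ep}\le f(x,m^{\ep})+C\ep$, so the convexity of $H$ yields $\mu\ge0$.

\textbf{Step 2: the traces.} We pass to the limit in $\frac{d}{dt}\intO m^{\ep}u^{\ep}=-\intO m^{\ep}(\ell^{\ep}+w^{\ep})$, integrated over $[0,T]$. Since $\ep m^{\ep}\log m^{\ep}\to0$ uniformly,
\begin{equation}\label{energy}
\intQ m\big(\ell(x,Du)+f(x,m)\big)=\intO\big(m_{0}u_{0}-m(T)u_{T}\big).
\end{equation}
It remains to identify $u_{0}$ and $u_{T}$ with the traces of $u$. From $u^{\ep}_{t}\ge-C$ we get $u_{0}-Ct\le u\le u_{T}+C(T-t)$. So $u(0)\ge u_{0}$ and $u(T)\le u_{T}$. On the other hand, \eqref{pair} and \eqref{energy} give
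\[
0\le\langle m,\mu\rangle=\intO m(T)\big(u(T)-u_{T}\big)+\intO m_{0}\big(u_{0}-u(0)\big).
\]
Therefore $u(0)=u_{0}$, and $u(T)=u_{T}$ where $m(T)>0$. Where $m(T)=0$, (G) and \eqref{unif} give $u_{T}=\inf g\le u(T)$, so equality holds there too. Thus $(u,m)$ is a weak solution, and parts (i) and (ii) of the theorem are proved.

\textbf{Step 3: uniqueness.} Let $(u,m)$ and $(u',m')$ be weak solutions. Then
\[
\langle m,\mu'\rangle+\langle m',\mu\rangle-\langle m,\mu\rangle-\langle m',\mu'\rangle\ge0.
\]
Expanding by \eqref{pair} and using the uniform convexity of $H$, we recover \eqref{LL}. Hence $m=m'$, $m(T)=m'(T)$, and $u(T)=u'(T)$ a.e., and $Du=Du'$ a.e. in $\{m>0\}$.

Now let $\zeta=|u-u'|\in X$. Taking the absolute value commutes with traces and does not increase the variation measure of any partial derivative. So $\zeta(T)=0$, $mD\zeta=0$, and, as measures,
\[
|\zeta_{t}|\le|(u-u')_{t}|\le\mu+\mu'+|H(x,Du)-H(x,Du')|.
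\]
Since $m=m'$, we have $\langle m,\mu\rangle=\langle m,\mu'\rangle=0$. Moreover, $m|H(x,Du)-H(x,Du')|=0$ a.e. It follows that $\intQ m_{r}\,d|\zeta_{t}|\to0$. With $\eta=1+t$, formula \eqref{ibp} becomes
\[
\intO m_{0}\zeta(0)+\intQ m\zeta=0.
\]
Thus $u=u'$ a.e. in $\{m>0\}$ and, since $m_{0}>0$, $u(0)=u'(0)$ a.e. in $\T$.
\end{proof}

\end{document}
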